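# A short proof that KP-I lumps persist as three-dimensional solitary water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui, Lai, Liu, Wei and Yang proved that a nondegenerate lump of the KP-I equation generates a family of fully localised gravity–capillary water waves, and gave error bounds for the surface and its velocity potential. We give a short, self-contained proof. The water-wave problem is written as a fixed-point equation in a Banach space that does not depend on the amplitude. The nonlinearity contains no derivatives, and the linear part is explicit and converges in operator norm. One contraction argument then gives the theorem.

## 1. Introduction

### 1.1 The theorem

Normalise gravity and depth to 1. Let the surface tension be $\sigma>\frac13$, and put
$$a=\sigma-\tfrac13,\qquad c=(1+\varepsilon^2)^{-1/2},\qquad 0<\varepsilon\le1 .$$
We use the moving coordinates $X=(x_1-ct,x_2)$ and the height $z$. The operators $\nabla=(\partial_1,\partial_2)$ and $\Delta=\nabla\cdot\nabla$ always act in $X$. A travelling wave of speed $c$ consists of a surface $\eta(X)$ and a potential $\Phi(X,z)$ on $\Omega=\{-1<z<\eta(X)\}$ such that
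$$\Delta\Phi+\Phi_{zz}=0\quad\text{in }\Omega,\qquad\qquad \Phi_z=0\quad\text{at }z=-1,\tag{1a}$$
$$\Phi_z-\nabla\eta\cdot\nabla\Phi=-c\,\partial_1\eta\quad\text{at }z=\eta,\tag{1b}$$
$$-c\,\partial_1\Phi+\tfrac12\big(|\nabla\Phi|^2+\Phi_z^2\big)+\eta-\sigma\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}=0\quad\text{at }z=\eta.\tag{1c}$$
The surface potential is $\xi(X)=\Phi(X,\eta(X))$.

A *lump* is a smooth real solution $q\not\equiv0$ of the steady KP-I equation
$$a\,q_{xxxx}-q_{xx}-q_{yy}-\tfrac32(q_x^2)_x=0\tag{2}$$
that tends to zero at infinity and has $Q:=q_x\in L^2\cap L^\infty$. Let $\mathcal N$ be the space of solutions $\zeta\in H^\infty(\mathbb R^2)=\bigcap_l H^l(\mathbb R^2)$ of the linearised equation
$$\partial_x^2\big(a\zeta_{xx}-\zeta-3Q\zeta\big)-\zeta_{yy}=0 .$$
Two meanings of *nondegenerate* are in use, and we allow either:

* **(S)** $Q$ is even in $x$ and in $y$, and no nonzero element of $\mathcal N$ is even in both variables.
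* **(T)** $\mathcal N$ is spanned by $Q_x$ and $Q_y$. No symmetry is assumed.

**Theorem.** *Let $\sigma>\frac13$, let $q$ be a lump satisfying (S) or (T), and let $j\ge0$ be an integer. For every sufficiently small $\varepsilon>0$, problem (1) has a classical solution $\eta\in C^2(\mathbb R^2)$, $\Phi\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ with*
$$\eta=\varepsilon^2h(\varepsilon X_1,\varepsilon^2X_2),\qquad \xi=\varepsilon f(\varepsilon X_1,\varepsilon^2X_2).$$
*The functions $h$ and $f$ tend to zero at infinity, and, with $C$ independent of $\varepsilon$,*
$$\|h-Q\|_{C_b^j\cap H^j}+\|f-q\|_{C_b^j}+\|(\partial_x,\partial_y)(f-q)\|_{H^j}\le C\varepsilon .$$
*In particular, uniformly in space and time,*
$$\eta=\varepsilon^2Q\big(\varepsilon(x_1-ct),\varepsilon^2x_2\big)+O(\varepsilon^3),\qquad \xi=\varepsilon q\big(\varepsilon(x_1-ct),\varepsilon^2x_2\big)+O(\varepsilon^2).$$

The last assertion is Theorem 1.1 of Gui, Lai, Liu, Wei and Yang [7].

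The basic example is the lump of Manakov et al. [9],
$$q=-\frac{8ax}{x^2+y^2+3a}.$$
For this lump $Q(\sqrt a\,x,\sqrt a\,y)=-2Q_*(x,y)$, where $Q_*=2\partial_x^2\log(x^2+y^2+3)$. Liu and Wei [8, Theorem 1] proved that every smooth solution of $\partial_x^2(\zeta_{xx}-\zeta+6Q_*\zeta)-\zeta_{yy}=0$ that tends to zero at infinity is a linear combination of $\partial_xQ_*$ and $\partial_yQ_*$. Hence this lump satisfies both (S) and (T). Their result only verifies the hypothesis for this example and is not used in our proof.

### 1.2 Earlier proofs

Fully localised waves for $\sigma>\frac13$ were first constructed variationally, by Groves and Sun [5] and by Buffoni, Groves, Sun and Wahlén [1]. I know of two constructions of waves near a prescribed lump.

* **Gui, Lai, Liu, Wei and Yang [7]** expand the Dirichlet–Neumann operator and bound the remainders by singular-integral estimates. They develop an $L^2$ and $L^p$ theory for a nonlocal linearised operator, using the Morse index of the basic lump. They then solve two nested fixed-point problems in $\varepsilon$-dependent norms.
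* **Groves and Wahlén [6]** independently treat symmetric lumps for the larger class of Beltrami flows, which we do not consider. They prove that a generalised Dirichlet–Neumann operator is analytic and pass to one equation for $\eta$. They split $\eta$ into two spectral parts and eliminate one of them, using an $\varepsilon$-dependent norm. Finally they solve the reduced equation in an anisotropic space. Their stated error for $\eta$ is $o(\varepsilon^2)$.

Ehrnström and Groves [2] use the same kind of reduction for the full-dispersion KP equation.

### 1.3 What is new

The contribution is the proof. We flatten the fluid domain and take as unknown the vector $U$ formed by the surface, its first two derivatives, and the gradient of the potential throughout the fluid. Problem (1) becomes
$$U=M_\varepsilon N_\varepsilon(U).$$
Here $N_\varepsilon$ is an algebraic function of the components of $U$ and their boundary values, and $M_\varepsilon$ solves the whole linear problem, interior and boundary conditions together.

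The one estimate that needs work is $\|M_\varepsilon-M_0\|\le C\varepsilon$ (Proposition 2). It holds in a fixed space, with no loss of derivatives, and it follows from an explicit formula. At $\varepsilon=0$ the fixed-point equation is KP-I. We therefore need no Dirichlet–Neumann operator, singular integrals, spectral reduction, $\varepsilon$-dependent norms or Morse index.

Sections 2–5 prove the theorem under (S), which includes the lump used in [7]. Section 6 removes the symmetry assumption, which both earlier proofs use.

Several ingredients are borrowed. The flattening map is standard and is also used in [5, 6]. The idea of inverting the linear part and using norm convergence of a rescaled multiplier appears in Friesecke and Pego [3] and in Stefanov and Wright [10]. It is applied to reduced scalar equations in [2, 4, 6]. We apply it directly to the free-boundary system. Section 6 combines the usual Lagrange-multiplier device with d'Alembert's paradox.

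## 2. The function space and the lump

Fix $n=j+3$ and write $\langle m\rangle=(1+|m|^2)^{1/2}$. Constants in $\lesssim$ and $O(\cdot)$ never depend on $\varepsilon$, on the frequency $m$, or on the variable $s$ below.

Let $\mathcal A$ be the Banach space of real functions
$$u(x,y,s)=\int_{\mathbb R^2}e^{i(m_1x+m_2y)}\,\hat u(m,s)\,dm,\qquad 0\le s\le1,$$
for which $\hat u$ is continuous on $(\mathbb R^2\setminus\{0\})\times[0,1]$ and
$$\|u\|:=\sup_{m\ne0,\ s}\ \langle m\rangle^n|\hat u(m,s)|<\infty .$$
Let $A$ be the subspace of functions independent of $s$.

Each $u\in\mathcal A$ is continuous. For each $s$, the function $u(\cdot,s)$ tends to zero at infinity and has norm $\lesssim\|u\|$ in $C_b^j\cap H^{j+1}$. Multiplication by $s$, integration in $s$ and evaluation at $s=1$ are bounded operations.

The space $\mathcal A$ is an algebra, with $\|uv\|\lesssim\|u\|\|v\|$. Indeed, $\widehat{uv}=\hat u*\hat v$ is continuous by dominated convergence. The bound follows from $\langle m\rangle^n\lesssim\langle m-m'\rangle^n+\langle m'\rangle^n$ and the integrability of $\langle m\rangle^{-n}$.

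Put $p(m)=|m|^2+am_1^4$, and let $K$ be the Fourier multiplier with symbol $m_1^2/p$. Since $p\ge m_1^2$ and $p\ge2\sqrt a\,|m|\,m_1^2$,
$$0\le m_1^2/p\lesssim\langle m\rangle^{-1}.\tag{3}$$

**Lemma 1.** *Let $q$ be a lump.*

*(i) $Q$ and all its derivatives belong to $A$, and*
$$Q=-\tfrac32K(Q^2),\qquad \hat q=\frac{im_1}{p}\,\tfrac32\widehat{Q^2}.\tag{4}$$

*(ii) The operator $\zeta\mapsto K(Q\zeta)$ is compact on $A$.*

*(iii) If $\zeta\in A$ and $\zeta+3K(Q\zeta)=0$, then $\zeta\in\mathcal N$.*

*Proof.* (i) Equation (2) gives $p\hat q=\frac32im_1\widehat{Q^2}$ in the sense of distributions. Multiplying by $im_1$ gives the first identity in (4), because $Q,Q^2\in L^2$.

By (3), $K$ maps $H^l$ to $H^{l+1}$. Since $H^l\cap L^\infty$ is an algebra, induction gives $Q\in H^\infty$. Hence all derivatives of $Q^2$ are integrable, so $\widehat{Q^2}$ is continuous and rapidly decreasing. Thus $Q$ and its derivatives lie in $A$.

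The right side of the second identity is integrable, and it differs from $\hat q$ by a distribution supported at $0$. This difference is the transform of a polynomial that tends to zero at infinity, so it vanishes.

(ii) For $\|\zeta\|\le1$, the functions $\hat Q*\hat\zeta$ are $O(\langle m\rangle^{-n})$. They are equicontinuous, because $\hat Q\in L^1$ and $|\hat\zeta|\le1$. By the Arzelà–Ascoli theorem, any sequence of them has a locally uniformly convergent subsequence. After multiplication by $m_1^2/p$, this subsequence converges in the weighted norm, by (3).

(iii) Iterating $\hat\zeta=-3(m_1^2/p)\,\hat Q*\hat\zeta$ and using (3) shows that $\hat\zeta$ is rapidly decreasing. Multiplying by $p$ gives the linearised equation. ∎

## 3. The equations on a flat strip

Put $(x,y)=(\varepsilon X_1,\varepsilon^2X_2)$, so that from now on
$$\nabla=(\partial_1,\partial_2)=(\varepsilon\partial_x,\varepsilon^2\partial_y).$$
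Write
$$\eta=\varepsilon^2h(x,y),\qquad z=s(1+\eta)-1,\qquad \Phi(X,z)=\varepsilon^2\varphi(x,y,s),$$
so that $f=\varepsilon\varphi|_{s=1}$. Our unknown is
$$U=(h,g,H,v,w)=(h,\nabla h,\nabla^2h,\nabla\varphi,\varphi_s).\tag{5}$$

By the chain rule, the velocity is $(\nabla\Phi,\Phi_z)=\varepsilon^2(V,W)$, where
$$W=\frac{w}{1+\varepsilon^2h},\qquad V=v-\varepsilon^2sWg .$$
The curvature $\nabla\cdot\big(\nabla\eta/\sqrt{1+|\nabla\eta|^2}\big)$ equals $\varepsilon^2\kappa$, where
$$\kappa=\frac{\operatorname{tr}H}{(1+\varepsilon^4|g|^2)^{1/2}}-\frac{\varepsilon^4\,g\cdot Hg}{(1+\varepsilon^4|g|^2)^{3/2}}.$$
Define
$$\begin{aligned}
F&=hV-sWg,\qquad\qquad E=-hW-s\,V\cdot g,\\
B&=\Big[\tfrac12\big(|V|^2+W^2\big)+cWg_1\Big]_{s=1}+\sigma\varepsilon^{-2}(\operatorname{tr}H-\kappa).
\end{aligned}\tag{6}$$

The map $(X,s)\mapsto(X,z)$ has Jacobian $1+\varepsilon^2h$. After this change of variables, the weak form of Laplace's equation says that the field
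$$\big((1+\varepsilon^2h)V,\ W-\varepsilon^2sV\cdot g\big)=\big(\nabla\varphi+\varepsilon^2F,\ \varphi_s+\varepsilon^2E\big)$$
is divergence free in $(X,s)$. Its last component equals $\varepsilon^{-2}\Phi_z$ at $s=0$ and $\varepsilon^{-2}(\Phi_z-\nabla\eta\cdot\nabla\Phi)$ at $s=1$. So (1) becomes
$$\begin{aligned}
\nabla\cdot(\nabla\varphi+\varepsilon^2F)+\partial_s(\varphi_s+\varepsilon^2E)&=0&&(0<s<1),\\
\varphi_s+\varepsilon^2E&=0&&(s=0),\\
\varphi_s+\varepsilon^2E&=-c\,\partial_1h&&(s=1),\\
(1-\sigma\Delta)h-c\,\partial_1\varphi+\varepsilon^2B&=0&&(s=1).
\end{aligned}\tag{7}$$
The last line is (1c) divided by $\varepsilon^2$.

Conversely, suppose that $h\in C^2$ and $\varphi\in C^1(\mathbb R^2\times[0,1])$ satisfy (5)–(7), with the first line of (7) understood weakly, and that $1+\varepsilon^2h>0$. Then $\Phi\in C^1(\overline\Omega)$ is weakly harmonic, hence harmonic, and (1) holds classically.

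Now regard the components of $U$ as independent, and set
$$\mathcal X=A\times A^2\times A^{2\times2}\times\mathcal A^2\times\mathcal A,\qquad \mathcal Y=\mathcal A^2\times\mathcal A\times A .$$
The formulas (6) contain no derivatives. On any fixed ball in $\mathcal X$, for small $\varepsilon$, they define a smooth map $N_\varepsilon(U)=(F,E,B)\in\mathcal Y$. This is because $\mathcal A$ is an algebra, so the geometric and binomial series for $W$ and $\kappa$ converge. The same series, with $c=1+O(\varepsilon^2)$, give
$$N_\varepsilon=N_0+O(\varepsilon^2)\quad\text{in }C^1\text{ on that ball},\tag{8}$$
where
$$N_0(U)=\Big(hv-swg,\ \ -hw-s\,v\cdot g,\ \ \big[\tfrac12(|v|^2+w^2)+wg_1\big]_{s=1}\Big).$$

## 4. The linear problem

In this section $D=(F,E,B)\in\mathcal Y$ is given, so that (7) is a linear problem for $(h,\varphi)$. Define
$$b(D)=B+\int_0^1F_1\,ds,\qquad \iota\zeta=\big(\zeta,0,0,(\zeta,0),0\big)\in\mathcal X,\qquad M_0D=-\iota K\,b(D).$$

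**Proposition 2.** *For $0<\varepsilon\le1$ and $D\in\mathcal Y$, problem (7) has a solution $h\in C^2$, $\varphi\in C^1(\mathbb R^2\times[0,1])$ that depends linearly on $D$. The vector $M_\varepsilon D:=(h,\nabla h,\nabla^2h,\nabla\varphi,\varphi_s)$ belongs to $\mathcal X$, and*
$$\|M_\varepsilon-M_0\|_{\mathcal Y\to\mathcal X}\lesssim\varepsilon .\tag{9}$$
*Moreover, $f=\varepsilon\varphi|_{s=1}$ satisfies*
$$\Big|\hat f-\frac{im_1}{p}\,\widehat{b(D)}\Big|\lesssim\frac{\varepsilon\,\|D\|}{|m|\langle m\rangle^{n}} .\tag{10}$$

*Proof.* Take Fourier transforms, fix $m\ne0$, and drop the hats. Primes denote $\partial_s$. Put
$$k=(\varepsilon m_1,\varepsilon^2m_2),\qquad r=|k|,\qquad S=1+\sigma r^2,\qquad T=r\tanh r .$$
Then $\nabla$ becomes $ik$, and $\varepsilon^2|m|\le r\le\varepsilon|m|$.

Our norms are weighted suprema, so it suffices to estimate one frequency at a time. By linearity we may assume that
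$$|F(s)|+|E(s)|+|B|\le1\quad\text{for all }s .$$
Put $b=B+\int_0^1F_1\,ds$ and $\zeta=-m_1^2b/p$. Then (9) amounts to
$$|h-\zeta|+(r+r^2)|h|+|ik\varphi-(\zeta,0)|+|\varphi'|\lesssim\varepsilon .\tag{11}$$

**Step 1: the solution.** For a number $\theta$ to be chosen, set
$$I(s)=\frac1{\cosh rs}\int_0^s\big(ik\cdot F(t)\cosh rt-rE(t)\sinh rt\big)\,dt,$$
$$\varphi(s)=\frac{\cosh rs}{\cosh r}\,\theta+\varepsilon^2\int_s^1\frac{\cosh rs}{\cosh rt}\,\big(I(t)+E(t)\big)\,dt .\tag{12}$$
Then $\varphi(1)=\theta$ and $|I(s)|\le\tanh rs$. With $\tau=r\tanh rs$, we have
$$\tau'=r^2-\tau^2,\qquad I'=ik\cdot F-\tau(I+E),\qquad \varphi'=\tau\varphi-\varepsilon^2(I+E).\tag{13}$$
Hence $\varphi'+\varepsilon^2E=\tau\varphi-\varepsilon^2I$. This function vanishes at $s=0$ and has derivative $r^2\varphi-\varepsilon^2ik\cdot F$. So the first two lines of (7) hold.

The last two lines of (7) read
$$T\theta-\varepsilon^2I(1)=-ick_1h,\qquad Sh=ick_1\theta-\varepsilon^2B .\tag{14}$$
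Define $h$ by the second equation. The first then holds if
$$\theta=\frac{\varepsilon^2\nu}{d},\qquad\text{where}\quad \nu=S\,I(1)+ick_1B,\qquad d=ST-c^2k_1^2 .$$

The function $(1+r^2/3)\sinh r-r\cosh r$ vanishes at $0$ and has derivative $\frac r3(r\cosh r-\sinh r)\ge0$. Thus $(1+r^2/3)T\ge r^2$, and so $d\ge r^2-c^2k_1^2+ar^2T$. Together with $|I(1)|\le\tanh r$, this gives
$$d\ge c^2(\varepsilon^2r^2+k_2^2)+ar^3\tanh r>0,\qquad |\nu|\lesssim r+r^2 .\tag{15}$$

**Step 2: the surface potential.** The KP approximation to $\theta$ is
$$\theta_0=\frac{im_1b}{\varepsilon p}=\frac{\varepsilon^2\,ik_1b}{d_0},\qquad d_0=\varepsilon^4p=\varepsilon^2k_1^2+k_2^2+ak_1^4 .$$
We claim that
$$|\theta-\theta_0|\lesssim\frac1{|m|},\qquad T|\theta|\lesssim\varepsilon .\tag{16}$$
Since $f=\varepsilon\theta$, the first bound is (10).

*Case $r\ge1$.* Here $d\gtrsim r^3$ and $d_0\ge k_2^2+ak_1^4\gtrsim r^2$. So $|\theta|+|\theta_0|\lesssim\varepsilon^2/r$. This gives both bounds, since $\varepsilon^2/r\le1/|m|$ and $T\le r$.

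*Case $r\le1$.* Put $\lambda=\varepsilon r+|k_2|+r^2$. Then
$$d\gtrsim\lambda^2,\qquad d_0\gtrsim\lambda^2,\qquad \lambda\ge\varepsilon|k_1|+|k_2|\ge\varepsilon^2|m| .$$
The first inequality follows from (15), and the second uses $\varepsilon^2k_2^2+k_2^4\le2k_2^2$. Since $\lambda^2\ge\varepsilon r^3$, we obtain $T|\theta|\lesssim\varepsilon^2r^3/\lambda^2\le\varepsilon$.

In the formula for $I(1)$ we have $\cosh rt/\cosh r=1+O(r^2)$ and $r\sinh rt=O(r^2)$. Also $S=1+O(r^2)$ and $c=1+O(\varepsilon^2)$. Hence
$$|\nu-ik_1b|\lesssim|k_2|+r^2+\varepsilon^2r\le\lambda .$$
Next, $ST=r^2+ar^4+O(r^6)$ and $c^2=1-\varepsilon^2+O(\varepsilon^4)$. So $d-d_0=a(r^4-k_1^4)+O(r^6+\varepsilon^4r^2)$, and
$$r\,|d-d_0|\lesssim r^3k_2^2+r^7+\varepsilon^4r^3\lesssim\lambda^3 .$$
Therefore
$$|\theta-\theta_0|\le\varepsilon^2\,\frac{|\nu-ik_1b|}{d}+\varepsilon^2\,\frac{r|d-d_0|}{d\,d_0}\lesssim\frac{\varepsilon^2}{\lambda}\le\frac1{|m|}.$$
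This proves (16).

**Step 3: the components of $U$.** We have $ik\theta_0=(\zeta,\,-\varepsilon m_1m_2b/p)$. By (16), $r|\theta-\theta_0|\lesssim r/|m|\le\varepsilon$. Thus
$$ik\theta=(\zeta,0)+O(\varepsilon).\tag{17}$$

Since $(r+r^2)/S\lesssim\tanh r$, the second equation in (14) gives
$$(r+r^2)|h|\lesssim T|\theta|+\varepsilon^2\lesssim\varepsilon .$$
The same equation and (17) then give
$$h=ick_1\theta-\sigma r^2h-\varepsilon^2B=\zeta+O(\varepsilon).$$

In (12), use $1-1/\cosh r\le\tanh r$, and $\cosh rs/\cosh rt\le2e^{-r(t-s)}$ for $t\ge s$. This gives
$$r|\varphi-\theta|\le T|\theta|+4\varepsilon^2\lesssim\varepsilon .$$
By (17), it follows that $ik\varphi=(\zeta,0)+O(\varepsilon)$. Finally, (13) gives
$$|\varphi'|\le T|\theta|+r|\varphi-\theta|+2\varepsilon^2\lesssim\varepsilon .$$
This proves (11).

It remains to invert the Fourier transform. All the formulas are continuous in $(m,s)$ for $m\neq0$, and replacing $m$ by $-m$ conjugates them. For general data, (11) gives $|\hat\varphi|\lesssim r^{-1}\langle m\rangle^{-n}\|D\|$, which is integrable in $m$. So $h$ and $\varphi$ are real continuous functions with $M_\varepsilon D\in\mathcal X$, and they solve (7). In particular $h\in C^2$ and $\varphi\in C^1$. ∎

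## 5. Proof of the theorem under (S)

Put $G_\varepsilon(U)=U-M_\varepsilon N_\varepsilon(U)$ for $\varepsilon\ge0$. For $\varepsilon>0$, a zero of $G_\varepsilon$ lies in the range of $M_\varepsilon$. It therefore has the form (5) and solves (6)–(7). If it lies in a fixed ball and $\varepsilon$ is small, it gives a classical solution of (1), by Section 3. By (8) and (9),
$$G_\varepsilon=G_0+O(\varepsilon)\quad\text{in }C^1\text{ on any fixed ball of }\mathcal X .\tag{18}$$

**The limit equation.** For $\zeta\in A$ we have $N_0(\iota\zeta)=\big((\zeta^2,0),0,\frac12\zeta^2\big)$. Hence
$$G_0(\iota\zeta)=\iota\big(\zeta+\tfrac32K(\zeta^2)\big),$$
and $U_0=\iota Q$ is a zero of $G_0$ by (4). The derivative $L=G_0'(U_0)$ is
$$LU=U+\iota K\Big[Q\Big(h+\int_0^1v_1\,ds+v_1|_{s=1}\Big)\Big].\tag{19}$$
By Lemma 1(ii), $L$ is the identity plus a compact operator. If $LU=0$, then (19) shows that $U=\iota\zeta$ with $\zeta+3K(Q\zeta)=0$. So $\zeta\in\mathcal N$ by Lemma 1(iii).

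**Symmetry.** Take $h$ even in $x$ and $y$, and $\varphi$ odd in $x$ and even in $y$. Through (5), this assigns parities to all components of $U$. Let $\mathcal X_{\rm sym}$ be the closed subspace of $\mathcal X$ with these parities. It contains $U_0$.

For $U\in\mathcal X_{\rm sym}$, the functions $F,E,B$ in (6) have the parities of $v,w,h$ respectively. The formulas of Section 4 send such data back to $\mathcal X_{\rm sym}$. Thus $G_\varepsilon$ acts in $\mathcal X_{\rm sym}$. By (S), $L$ is injective there, so it is invertible there by the Fredholm alternative.

**The contraction.** Consider the map $U\mapsto U-L^{-1}G_\varepsilon(U)$. By (18), its derivative has norm at most $\frac12$ on a small fixed ball about $U_0$, for all small $\varepsilon$. It moves $U_0$ by $O(\varepsilon)$. Hence it has a fixed point $U_\varepsilon$, and
$$G_\varepsilon(U_\varepsilon)=0,\qquad\|U_\varepsilon-U_0\|\lesssim\varepsilon .\tag{20}$$

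**The error bounds.** The first component of (20) gives $\|h-Q\|\lesssim\varepsilon$. This implies the stated bound and decay for $h$.

By (8) and (20), the data $D=N_\varepsilon(U_\varepsilon)$ are bounded in $\mathcal Y$, and $b(D)=\frac32Q^2+O(\varepsilon)$ in $A$. Comparing (10) with (4), and using $|m_1|/p\le1/|m|$, we obtain
$$|\hat f-\hat q|\lesssim\varepsilon\,|m|^{-1}\langle m\rangle^{-j-3}.$$
So $\langle m\rangle^j(\hat f-\hat q)$ is $O(\varepsilon)$ in $L^1(\mathbb R^2)$, and $|m|\langle m\rangle^j(\hat f-\hat q)$ is $O(\varepsilon)$ in $L^2(\mathbb R^2)$. These give the two bounds on $f-q$. The Riemann–Lebesgue lemma gives the decay of $f$. ∎

## 6. Proof of the theorem under (T)

Without symmetry, the translations lie in the kernel of $L$. We compensate with an artificial surface pressure, and then show that this pressure vanishes.

For $\alpha\in\mathbb R^2$ put $Z_\alpha=\alpha_1Q_x+\alpha_2Q_y$. A nonzero $L^2$ function cannot be constant in any direction, so $\int Z_\alpha^2\gtrsim|\alpha|^2$. Differentiating the first identity in (4) gives $3K(QZ_\alpha)=-Z_\alpha$. On $\mathcal X\times\mathbb R^2$ define
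$$\widetilde G_\varepsilon(U,\alpha)=\Big(G_\varepsilon(U)-M_\varepsilon(0,0,Z_\alpha),\ \int hQ_x,\ \int hQ_y\Big).$$
Then $\widetilde G_0(U_0,0)=0$, and the analogue of (18) holds. The derivative of $\widetilde G_0$ at $(U_0,0)$ is again the identity plus a compact operator.

An element of its kernel has the form $(\iota\zeta,\alpha)$, where $\zeta$ is orthogonal to $Q_x$ and $Q_y$ in $L^2$ and
$$\zeta+K(3Q\zeta+Z_\alpha)=0 .$$
Multiply by $3QZ_\alpha$ and integrate. Since $K$ is symmetric on $L^2$,
$$0=\int3QZ_\alpha\zeta-\int Z_\alpha(3Q\zeta+Z_\alpha)=-\int Z_\alpha^2 .$$
So $\alpha=0$. Then $\zeta\in\mathcal N$, and (T) together with orthogonality gives $\zeta=0$.

The derivative is therefore invertible, and the contraction of Section 5 gives a zero $(U_\varepsilon,\alpha)=(U_0,0)+O(\varepsilon)$ of $\widetilde G_\varepsilon$. The corresponding pair $(\eta,\Phi)$ satisfies (1a) and (1b), while the left side $P$ of (1c) equals $-\varepsilon^4Z_\alpha$.

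We claim that
$$\int P\,\partial_l\eta\,dX=0,\qquad l=1,2.\tag{21}$$
Since $U_\varepsilon\in\mathcal X$, we have $\eta\in H^2$. Also, the velocity $\mathbf u=(\nabla\Phi,\Phi_z)$ is continuous on $\overline\Omega$ and square integrable both in $\Omega$ and on the surface.

The field $u_l\mathbf u-\frac12|\mathbf u|^2\mathbf e_l$ is thus integrable. It is divergence free and has no flux through the bottom. Apply the divergence theorem with a cutoff $\chi(X/R)$ and let $R\to\infty$. By (1b), this gives
$$\int\big(\tfrac12|\mathbf u|^2\,\partial_l\eta-c\,u_l\,\partial_1\eta\big)\big|_{z=\eta}\,dX=0 .$$
On the surface,
$$u_l\,\partial_1\eta-u_1\,\partial_l\eta=\partial_l\xi\,\partial_1\eta-\partial_1\xi\,\partial_l\eta ,$$
and the right side has integral zero by Plancherel's theorem. So the terms $\frac12|\mathbf u|^2-cu_1$ of $P$ contribute nothing to (21). After an integration by parts, the remaining terms contribute
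$$\int\partial_l\Big(\tfrac12\eta^2+\sigma\big(\sqrt{1+|\nabla\eta|^2}-1\big)\Big)\,dX=0 .$$
This proves (21).

In the variables $(x,y)$, (21) says that $\int Z_\alpha h_x=\int Z_\alpha h_y=0$. Since $\|h-Q\|_{H^1}\lesssim\varepsilon$,
$$0=\int Z_\alpha(\alpha_1h_x+\alpha_2h_y)=\int Z_\alpha^2+O(\varepsilon|\alpha|^2).$$
For small $\varepsilon$ this forces $\alpha=0$. Thus (20) holds, and the error bounds follow as in Section 5. ∎
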